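\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[a4paper, left=2cm, right=2cm, top=3.5cm, bottom=3cm]{geometry}
\usepackage[colorlinks, linktocpage, citecolor=blue, linkcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\overline{\Bbbk}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Burn}{Burn}
\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ExDiv}{ExDiv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
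\numberwithin{equation}{section}

\title{Unboundedness of motivic invariants via cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin and Shinder proved that over a field of characteristic zero, the motivic invariants of birational automorphisms of $B\times\PP^3$, with $\dim B>0$, are geometrically unbounded, even after passing to bases of MRC fibrations. We give a short proof of this theorem in full generality. It uses two explicit cyclic covers of degree five of the product of $B$ with a fixed elliptic curve. The canonical bundle formula for these covers shows both that they are not birational to each other and that they are unbounded.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the motivic invariant of birational maps from \cite{BirMot, LSZ}. Let $\Burn_*(\kk)$ be the free abelian group on birational classes of varieties over a field $\kk$, graded by dimension. To a birational map $\phi\colon X_1\dto X_2$ one attaches
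\[
c(\phi)=\sum_{E\in\ExDiv(\phi^{-1})}[E]\ -\sum_{D\in\ExDiv(\phi)}[D]\ \in\ \Burn_*(\kk),
\]
where $\ExDiv(\phi)$ consists of the prime divisors at whose generic point $\phi$ is not a local isomorphism. One has $c(\psi\circ\phi)=c(\psi)+c(\phi)$ by \cite[Lemma 2.2]{BirMot}. In particular $c$ is a homomorphism on $\Bir(X)$, and it is unchanged under conjugation by birational maps.

\subsection{The unboundedness theorem}

In characteristic zero, let $\MRC$ be the endomorphism of $\Burn_*(\kk)$ which replaces a variety by the base of its maximal rationally connected fibration. We reprove the following theorem of Lin and Shinder \cite[Theorem 1.2]{LS}. Their notion of boundedness is recalled in Definition~\ref{def:bounded}.

\begin{theorem}[see Theorem~\ref{thm:precise}]\label{thm:main}
Let $B$ be a geometrically integral variety with $\dim B>0$ over a field $\kk$ of characteristic zero. If $X$ is birational to $B\times\PP^3$ and $n=\dim X$, then $\MRC(c(\Bir(X)))$ contains a subgroup of $\Burn_{n-2}(\kk)$ which is not geometrically bounded.
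\end{theorem}

We do not discuss the vanishing theorem for threefolds \cite[Theorem 1.1]{LS}, which is independent of this result.

The construction can be written in one line. For $X=\PP^4$, take a squarefree polynomial $f(t)$ of degree $5m$ and consider the surfaces
\[
Y_a\colon\qquad y^2+y=x^3-x^2,\qquad w^5=f(t)\,(x^2+xy+y)^a\qquad(a=1,3).
\]
We show that $[Y_1\times\PP^1]-[Y_3\times\PP^1]$ lies in $c(\Bir(\PP^4))$, that $Y_1$ and $Y_3$ are not birational over $\kb$, and that both have fifth plurigenus $20m-9$. For general $B$ we replace $f$ by an equation of a smooth and sufficiently ample divisor.

\subsection{Relation to earlier work}

The overall plan is that of \cite{LS}. One takes the Cremona transformation of $\PP^3_{\kk(B)}$ attached in \cite[\S3.2]{BirMot} to a genus one curve $C$ of degree five, and spreads it out over $B$. The problem is then to choose $C$ so that the models over $B$ of $C$ and $\Pic^2(C)$ are non-uniruled, non-birational and unbounded.

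In \cite{LS} this is achieved with a non-isotrivial Jacobian fibration, pulled back along a tower of covers which forces every birational self-map to act trivially on $B$. Torsors are obtained from a finiteness argument in Galois cohomology. Unboundedness is measured by the Stein degree of the $j$-map, whose control in families uses invariance of plurigenera and finite generation of canonical rings.

None of these steps is needed here. Our Jacobian is constant, and we allow a birational map to act on $B$ by any automorphism. What distinguishes the two fibrations is the restriction of the canonical bundle to a multiple fiber. It is the same $5$-torsion line bundle on all multiple fibers of a given fibration, so permuting these fibers has no effect. Unboundedness is measured by a single plurigenus.

Several ingredients have precedents. Torsors built from a torsion subgroup and a cyclic extension go back to Lang and Tate \cite{LangTate}, and they are used in \cite[Appendix A]{LS}. Kresch and Tschinkel \cite[\S7]{KT} gave a $\Z/5$-equivariant version of the Cremona transformation above. Non-isomorphic relative Jacobians of elliptic surfaces were produced from multiple fibers by Uehara \cite{Uehara}, and in degree five by Ogg--Shafarevich twisting in \cite{SZ}. The latter paper also contains the observation that multiplication by $2$ on $5$-torsion is not induced by an automorphism when $j\neq1728$.

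The proof of Theorem~\ref{thm:main} uses no result of \cite{LS}. It shares with that paper the Cremona transformation from \cite{BirMot}, for which we include a proof in Appendix~\ref{app:link}.

\subsection*{Notation and conventions}

Fields have characteristic zero, and varieties are integral. Exponents on line bundles denote tensor powers. For a geometrically integral variety $Z$ we put $P_5(Z)=h^0(\wt Z,\omega_{\wt Z}^{5})$, where $\wt Z$ is any smooth projective model of $Z$.

\section{Motivic invariants over a function field}

In this section we recall the Cremona transformation that we need, and compare its invariants over $\kk(B)$ and over $\kk$.

\begin{proposition}[{\cite[\S3.2]{BirMot}; see Appendix~\ref{app:link}}]\label{prop:link}
Let $C$ be a smooth projective geometrically integral curve of genus one over a field $K$, carrying a line bundle of degree $5$. Then there is $\phi\in\Bir(\PP^3_K)$ with
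\[
c(\phi)=[C\times\PP^1]-[\Pic^2(C)\times\PP^1].
\]
\end{proposition}

\begin{lemma}\label{lem:spread}
Let $C$ be as above with $K=\kk(B)$, and let $Y\to B$ and $Y'\to B$ be dominant morphisms of $\kk$-varieties with generic fibers $C$ and $\Pic^2(C)$. Then there is $\Phi\in\Bir(B\times\PP^3)$ with
\[
c(\Phi)=[Y\times\PP^1]-[Y'\times\PP^1].
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the self-map of $B\times\PP^3$ over $B$ defined by the map $\phi$ of Proposition~\ref{prop:link}. Replacing $B$ by a dense open subset conjugates $\Phi$ by an open embedding, so it does not change $c(\Phi)$. As $\Phi$ and $\Phi^{-1}$ have finitely many exceptional divisors, we may thus assume that all of them dominate $B$. Taking generic fibers then matches them bijectively with the exceptional divisors of $\phi$ and $\phi^{-1}$, and preserves their function fields.
\end{proof}

\section{Cyclic covers and unboundedness}

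The main result of this section is Theorem~\ref{thm:precise}. We first note that $P_5$ is bounded in families, then construct the two covers, and finally compare them in Propositions~\ref{prop:generic} and~\ref{prop:nonbir}.

\subsection{Bounded families}

\begin{definition}[{\cite[Definition 4.1]{LS}}]\label{def:bounded}
A subgroup of $\Burn_*(\kk)$ is geometrically bounded if, for some flat proper morphism $\cD\to T$ of $\kb$-schemes of finite type, its image in $\Burn_*(\kb)$ lies in the span of the classes $[\cD_t]$ with $t\in T(\kb)$.
\end{definition}

Here the class of a non-integral fiber is a combination of the classes of its irreducible components.

\begin{theorem}\label{thm:precise}
Let $X$ be as in Theorem~\ref{thm:main}. For every integer $r>0$ there exist $\Phi\in\Bir(X)$ and smooth projective geometrically integral varieties $Y$, $Y'$ of dimension $n-2$, not birational over $\kb$, such that
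\[
\MRC(c(\Phi))=[Y]-[Y'],\qquad P_5(Y)=P_5(Y')\ge r.
\]
The subgroup generated by these differences is not geometrically bounded.
\end{theorem}

The last assertion will follow from a standard fact.

\begin{lemma}\label{lem:bounded}
For $\cD\to T$ as in Definition~\ref{def:bounded}, the function $P_5$ is bounded on the set of reduced irreducible components of the fibers $\cD_t$, $t\in T(\kb)$.
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $T$ is integral, and it suffices to give a bound over a dense open subset. Choose smooth projective models of the components of the geometric generic fiber. The models and the birational maps to the components are defined over a finite extension of $\kb(T)$, so they spread out over a variety $T'$ dominating $T$. After shrinking $T'$, we obtain finitely many smooth projective families $\cZ_i\to T'$ such that every component of every closed fiber of $\cD\times_TT'\to T'$ is birational to a fiber of some $\cZ_i$. By upper semicontinuity, $h^0(\omega^5)$ is bounded on these fibers. Finally, the image of $T'$ contains a dense open subset of $T$.
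\end{proof}

\subsection{Two cyclic covers}\label{ss:covers}

Let $A$ be the elliptic curve
\[
y^2+y=x^3-x^2
\]
over $\kk$, with origin $O$. Its $j$-invariant is $-2^{12}/11\neq0,1728$, so every automorphism of the curve $A_{\kb}$ acts on $\Pic^0(A_{\kb})$ by $\pm1$. Put $h=x^2+xy+y$. At the point $P=(0,0)$ we have $y=-x^2+x^3-x^4+2x^5+\cdots$, and therefore $h=x^5+\cdots$. The only pole of $h$ is $O$, of order $5$, so $\operatorname{div}(h)=5P-5O$. Thus
\[
\eta=\cO_A(O-P)
\]
has order exactly $5$, also over $\kb$, and $h$ is a nowhere vanishing section of $\eta^5$.

Let $B$ be smooth, projective and geometrically integral, of positive dimension. Choose a very ample line bundle $L$ on $B$ such that
\[
N=(\omega_B\otimes L^4)^5
\]
is very ample. By Bertini's theorem there is $s\in H^0(B,L^5)$ whose zero divisor $D$ is smooth; it is nonempty since $\dim B>0$. For $a\in\{1,3\}$ put $M_a=\eta^a\boxtimes L$, and let
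\[
\pi_a\colon Y_a=\{w^5=h^as\}\longrightarrow A\times B
\]
be the cyclic cover defined in the total space of $M_a$, with $w$ the tautological coordinate. Its branch divisor $A\times D$ is smooth, so $Y_a$ is smooth and projective, and we have the usual formulas \cite[\S3]{EV}
\begin{equation}\label{eq:cover}
\pi_{a*}\cO_{Y_a}=\bigoplus_{i=0}^4M_a^{-i},\qquad
\omega_{Y_a}=\pi_a^*\bigl(\eta^{4a}\boxtimes(\omega_B\otimes L^4)\bigr).
\end{equation}

Let $q_a\colon Y_a\to B$ be the projection. Since $H^0(A,\eta^{-ai})=0$ for $1\le i\le4$, the first formula gives $q_{a*}\cO_{Y_a}=\cO_B$. In particular $Y_a$ and the generic fiber of $q_a$ are geometrically integral. The second formula gives $\omega_{Y_a}^5=q_a^*N$, whence
\begin{equation}\label{eq:P5}
H^0(Y_a,\omega_{Y_a}^5)=H^0(B,N).
\end{equation}

\begin{proposition}\label{prop:generic}
The generic fiber $C$ of $q_1$ is a genus one curve with a line bundle of degree $5$, and the generic fiber of $q_3$ is isomorphic to $\Pic^2(C)$.
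\end{proposition}

\begin{proof}
Let $K=\kk(B)$. For $g\in K^*$ let $C_g\to A_K$ be the \'etale cover $w^5=gh$. It has genus one, and the pullback of $O$ is a divisor of degree $5$ on it. The cover $E$ with $g=1$ has a rational point over $P$, because $h/x^5$ takes the value $1$ there. So $E$ is an elliptic curve, on which $\mu_5$ acts freely, hence by translations.

The substitution $w\mapsto g^{1/5}w$ exhibits $C_g$ as the twist of $E$ by the Kummer cocycle of $g$. Therefore $C_g$ is an $E$-torsor, and $g\mapsto[C_g]$ is the homomorphism $K^*\to H^1(K,\mu_5)\to H^1(K,E)$. The class of the torsor $\Pic^2(C_g)$ is $2[C_g]$, so $\Pic^2(C_g)\simeq C_{g^2}$.

In a trivialization of $L$ at the generic point of $B$, the section $s$ becomes an element $f\in K^*$, and $C=C_f$. The generic fiber of $q_3$ is given by $w^5=fh^3$. The element $w^2/h$ generates its function field over $K(A)$ and satisfies $(w^2/h)^5=f^2h$. So this fiber is $C_{f^2}$.
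\end{proof}

\begin{proposition}\label{prop:nonbir}
The varieties $Y_1$ and $Y_3$ are not birational over $\kb$.
\end{proposition}

\begin{proof}
We work over $\kb$. Suppose that $\psi\colon Y_1\dto Y_3$ is birational. By \eqref{eq:P5}, the $5$-canonical map of $Y_a$ is $q_a$ followed by the embedding of $B$ given by $N$. Hence $q_3\circ\psi=\sigma\circ q_1$ for some $\sigma\in\Aut(B)$.

Let $\Gamma\subset Y_1\times Y_3$ be the closure of the graph of $\psi$. Each fiber of $\Gamma\to Y_1$ embeds in a fiber of $q_3$. The latter is finite over $A$, so it contains no rational curve. By Abhyankar's lemma \cite[Proposition 1.3]{KM}, a fiber of a proper birational morphism to a smooth variety is either a point or covered by rational curves. So $\Gamma\to Y_1$ is finite and birational, hence an isomorphism. The same holds for $\Gamma\to Y_3$, and thus $\psi$ is an isomorphism.

If $b\notin D$, the fiber $q_a^{-1}(b)$ is \'etale over $A$, hence reduced. If $b\in D$, it is the non-reduced scheme $w^5=0$. Its reduction is identified with $A$ by $\pi_a$, and by \eqref{eq:cover} the restriction of $\omega_{Y_a}$ to this copy of $A$ is $\eta^{4a}$. The isomorphism $\psi$ takes a non-reduced fiber of $q_1$ to a non-reduced fiber of $q_3$, and $\psi^*\omega_{Y_3}\simeq\omega_{Y_1}$. It therefore induces an automorphism $u$ of the curve $A$ with $u^*\eta^{12}\simeq\eta^4$. But $u^*\eta\simeq\eta^{\pm1}$, and $\pm12\not\equiv4\pmod 5$. This is a contradiction.
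\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}, and of Theorem~\ref{thm:main}]
Since $c$ is invariant under conjugation, we may assume that $X=B\times\PP^3$ with $B$ smooth and projective. In \S\ref{ss:covers}, take for $L$ a power of an ample line bundle, so high that $h^0(B,N)\ge r$. This is possible because $\dim B>0$. Put $Y=Y_1$ and $Y'=Y_3$. They have dimension $\dim B+1=n-2$, and $P_5(Y)=P_5(Y')\ge r$ by \eqref{eq:P5}. In particular neither is uniruled.

By Proposition~\ref{prop:generic} and Lemma~\ref{lem:spread}, there is $\Phi\in\Bir(X)$ with $c(\Phi)=[Y\times\PP^1]-[Y'\times\PP^1]$. Hence $\MRC(c(\Phi))=[Y]-[Y']$. By Proposition~\ref{prop:nonbir}, the basis element $[Y_{\kb}]$ has coefficient $1$ in the image of this class in $\Burn_*(\kb)$.

Suppose that the subgroup generated by these classes were geometrically bounded by a family $\cD\to T$. Then for every $r$, the variety $Y_{\kb}$ would be birational to a component of some fiber $\cD_t$. As $P_5(Y)\ge r$, this contradicts Lemma~\ref{lem:bounded}.
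\end{proof}

\appendix
\section{The Cremona transformation of a genus one quintic}\label{app:link}

For completeness we prove Proposition~\ref{prop:link}. The construction is that of \cite[\S3.2]{BirMot}, and the underlying geometry is classical; see \cite{CK, MM}.

\begin{proof}[Proof of Proposition~\ref{prop:link}]
Embed $C$ in $\PP^4$ by the given line bundle. It is projectively normal and is cut out, as a scheme, by a five-dimensional space of quadrics \cite{Mumford}. A general quadric $Q$ in this space is smooth. Away from $C$ this is Bertini's theorem. Along $C$ it holds because a general section of the globally generated rank $3$ bundle $N^\vee_{C/\PP^4}(2)$ vanishes nowhere. We compare two birational maps from $Q$ to $\PP^3$.

\emph{Projection from a point.} By Springer's theorem, a quadric with a zero-cycle of odd degree has a rational point. A hyperplane section of $C$ is such a cycle on $Q$. So $Q$ is rational, and has a $K$-point $p\notin C$. The tangent hyperplane section of $Q$ at $p$ is a cone over a smooth conic. It meets $C$ in a cycle of degree $5$ away from the vertex, so the conic is $\PP^1$. The projection $\rho\colon Q\dto\PP^3$ from $p$ has this cone as its only exceptional divisor, and the only exceptional divisor of $\rho^{-1}$ is a plane. Both are rational, so $c(\rho)=0$.

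\emph{Quadrics through $C$.} Let $\wt Q$ be the blow up of $Q$ along $C$, with exceptional divisor $F$ and hyperplane class $H$. The remaining four quadrics define a morphism $\tau\colon\wt Q\to\PP^3$ with $\tau^*\cO(1)=\cO(2H-F)$. From $H^3=2$, $H^2F=0$, $HF^2=-5$ and $F^3=-\deg N_{C/Q}=-15$ we get
\[
(2H-F)^3=16-30+15=1,
\]
so $\tau$ is birational. The geometric Picard numbers of $\wt Q$ and $\PP^3$ are $2$ and $1$, so $\tau$ has exactly one exceptional divisor $\Sigma$. Composing $\rho^{-1}$, the inverse of the blow up, and $\tau$, we obtain $\phi\in\Bir(\PP^3_K)$ with
\[
c(\phi)=[F]-[\Sigma]=[C\times\PP^1]-[\Sigma].
\]

\emph{The divisor $\Sigma$.} Let $\lambda$ be a geometric point of $C'=\Pic^2(C)$. The lines spanned by the divisors of the pencil $|\lambda|$ are the rulings of a smooth cubic scroll $S$, on which $C$ is a bisection. Every surface in $Q$ has even degree, so $S\not\subset Q$. Write $Q|_S=C+R$. The effective divisor $R$ has degree $6-5=1$ and meets the rulings with intersection number $2-2=0$, so it is a ruling. Thus exactly one ruling $\ell_\lambda$ of $S$ lies in $Q$.

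Apply this to the geometric generic point of $C'$. By uniqueness, the resulting line is defined over $K(C')$, so the lines $\ell_\lambda$ form a family birational to $C'\times\PP^1$. By Riemann--Roch, effective divisors of degree at most $4$ on $C$ impose independent conditions on hyperplanes. Hence distinct divisors of degree $2$ span lines which do not meet outside $C$, and our family maps birationally onto a surface in $Q$. On $\ell_\lambda$, all quadrics through $C$ are proportional, since they vanish on the same divisor of degree $2$. So $\tau$ contracts the strict transform of this surface, which must be $\Sigma$. Therefore $[\Sigma]=[C'\times\PP^1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK}
B.~Crauder and S.~Katz, \emph{Cremona transformations with smooth irreducible fundamental locus}, Amer. J. Math. \textbf{111} (1989), 289--307.

\bibitem{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.

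\bibitem{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem{KT}
A.~Kresch and Yu.~Tschinkel, \emph{Burnside groups and orbifold invariants of birational maps}, arXiv:2208.05835.

\bibitem{LangTate}
S.~Lang and J.~Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer. J. Math. \textbf{80} (1958), 659--684.

\bibitem{BirMot}
H.-Y.~Lin and E.~Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. (2) \textbf{199} (2024), 445--478.

\bibitem{LS}
H.-Y.~Lin and E.~Shinder, \emph{Unboundedness for motivic invariants of birational automorphisms}, arXiv:2510.00290.

\bibitem{LSZ}
H.-Y.~Lin, E.~Shinder and S.~Zimmermann, \emph{Factorization centers in dimension 2 and the Grothendieck ring of varieties}, Algebr. Geom. \textbf{10} (2023), 666--693.

\bibitem{MM}
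S.~Mori and S.~Mukai, \emph{Classification of Fano $3$-folds with $B_2\ge2$}, Manuscripta Math. \textbf{36} (1981), 147--162.

\bibitem{Mumford}
D.~Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem{SZ}
E.~Shinder and Z.~Zhang, \emph{L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces}, Bull. Lond. Math. Soc. \textbf{52} (2020), 395--409.

\bibitem{Uehara}
H.~Uehara, \emph{An example of Fourier--Mukai partners of minimal elliptic surfaces}, Math. Res. Lett. \textbf{11} (2004), 371--375.

\end{thebibliography}

\end{document}
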